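\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{jthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\T}{\mathcal{T}_g}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\dT}{d_{\mathcal{T}}}
\newcommand{\Ray}{\mathcal{R}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Rates of asymptoticity for grafting and Teichm\"uller rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every hyperbolic surface and every measured lamination, we bound the distance from the grafting ray to a Teichm\"uller ray, with a constant that depends only on the genus. For arational laminations we compute the leading term. For almost every lamination the distance at time $t$ is $t^{-1+o(1)}$, and no Teichm\"uller ray achieves $O(1/t)$. For a multi-curve there is a ray that is exponentially close. On the other hand, any prescribed rate fails on a residual set of laminations.
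\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Thurston, every complex projective structure on a closed surface of genus $g\geq 2$ arises from a hyperbolic surface $X$ by \textit{grafting} along a measured lamination $\lambda$, an operation that thickens the leaves of $\lambda$ into a euclidean region. The underlying Riemann surface is written $gr_\lambda X$, and the path $X_t=gr_{t\lambda}X$ in Teichm\"uller space $\T$ is a \textit{grafting ray}. Gupta proved the following, first for arational laminations and multi-curves \cite{Gu1}, and then in general \cite{Gu2}.

\begin{jthm}[Gupta]
For every $X$ and $\lambda\neq 0$ there is a Teichm\"uller ray $\Ray$ with vertical foliation $\lambda$ such that $\dT(X_t,\Ray)\to0$.
\end{jthm}

A quantitative version is named in \cite[\S1]{Gu1} as a goal for later work. In this paper we prove one for all $X$ and $\lambda$, and examine how sharp it is.

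For a holomorphic quadratic differential $q$, let $Y(q)$ be its Riemann surface, and let $q_t$ be the result of multiplying horizontal lengths by $t$. Then $Y(q_t)$ is a Teichm\"uller geodesic, with arclength $\frac12\log t$. Let $\Gamma(q)$ be the union of the zeros and the vertical saddle connections. Let $R(q)$ be the length of the shortest flat segment that has its endpoints on $\Gamma(q)$ and its interior off $\Gamma(q)$. If no saddle connection is vertical, this is the length of the shortest saddle connection.

\begin{thm}\label{thm:main}
There is a constant $C$, depending only on $g$, with the following property. To each $X\in\T$ and each nonzero $\lambda\in\ML$ one can assign a quadratic differential $q=q(X,\lambda)$, with vertical foliation $\lambda$ and area $\ell_X(\lambda)$, such that $q(X,t\lambda)=q_t$ for all $t>0$, and
\[
\dT\big(gr_\lambda X,\,Y(q)\big)\leq \frac{C}{R(q)}\qquad\text{whenever } R(q)\geq C .
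\]
\end{thm}

We write $Y_t=Y(q(X,t\lambda))$. Since $R(q_t)\to\infty$ for every $q$ (see \S2), Gupta's theorem follows. The constant does not depend on the injectivity radius of $X$.

Call $\lambda$ \textit{arational} if its complementary regions are ideal triangles. Then $q(X,\lambda)$ has simple zeros, and we can find the leading term of the distance. At a simple zero $p$ of $q$ put $w_p=\int_p\sqrt q$. The form $w_p\,dw_p$ is single-valued. Define a functional on the holomorphic quadratic differentials of $Y(q)$, that is, a tangent vector to $\T$, by
\[
V_q(\phi)=\frac{5\pi}{18}\sum_{q(p)=0}\Res_p\frac{\phi}{w_p\,dw_p},\qquad \|V_q\|=\sup_{\int|\phi|=1}|V_q(\phi)| .
\]

\begin{thm}\label{thm:arat}
Let $\lambda$ be arational. Then the horizontal foliation of $q=q(X,\lambda)$ is the horocyclic foliation of $(X,\lambda)$. There is $C=C(g)$ such that, if $R=R(q)\geq C$, then
\[
\Big|\dT\big(gr_\lambda X,Y(q)\big)-\|V_q\|\Big|\leq\frac{C}{R^4}
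\qquad\text{and}\qquad
\frac{5\pi(g-1)}{3\,\ell_X(\lambda)}\leq\|V_q\|\leq\frac{C}{R^2}.
\]
\end{thm}

This gives the best power of $t$ for almost every lamination, even if one may change the Teichm\"uller ray and reparametrize it.

\begin{thm}\label{thm:ae}
Fix $X\in\T$. The following hold for almost every $\lambda$ in the Thurston measure.
\begin{enumerate}
\item There is $c>0$ such that, for every $\epsilon>0$ and all sufficiently large $t$,
\[
c/t\leq\dT(X_t,Y_t)\leq(\log t)^{1+\epsilon}/t .
\]
\item Every Teichm\"uller ray $\Ray$ satisfies $\limsup_{t\to\infty}t\,\dT(X_t,\Ray)=\infty$.
\end{enumerate}
\end{thm}

For a multi-curve, $R(q_t)$ is $t$ times the smallest weight. So the first part of the next theorem shows that the power of $R$ in Theorem \ref{thm:main} is sharp. The second part shows that here a change of ray does help.

\begin{thm}\label{thm:multi}
Let $\lambda=\sum c_j\gamma_j$ be a multi-curve, and put $m_j=c_j/\ell_X(\gamma_j)$. With constants depending on $X$ and $\lambda$, we have as $t\to\infty$:
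\begin{enumerate}
\item $\dT(X_t,Y_t)\asymp 1/t$;
\item $\dT(X_t,\Ray)=O(e^{-2\pi t\min_j m_j})$ for some Teichm\"uller ray $\Ray$, whose vertical foliation consists of the curves $\gamma_j$ with possibly different weights.
\end{enumerate}
\end{thm}

One might hope for a rate in $t$ alone that is valid for all laminations. There is none.

\begin{thm}\label{thm:norate}
Fix $X\in\T$ and a positive function $\epsilon(t)$ tending to $0$. For a residual set of $\lambda\in\ML$, every Teichm\"uller ray $\Ray$ satisfies
\[
\limsup_{t\to\infty}\ \dT(X_t,\Ray)/\epsilon(t)=\infty .
\]
\end{thm}

Before Gupta's work, D\'iaz--Kim \cite{DK} and Choi--Dumas--Rafi \cite{CDR} had shown that grafting rays stay a bounded distance from Teichm\"uller rays. In \cite{CDR} this holds for all unit-length $\lambda$, with a bound depending on the injectivity radius of $X$. Theorem \ref{thm:norate} shows that Gupta's theorem has no such uniform version. More recently, Baba \cite{Ba} proved asymptoticity as parametrized rays, uniformly over a sequence of basepoints on a generic geodesic. Monti \cite{Mo} bounded the Gromov--Hausdorff distance from the rescaled grafted surface to the flat surface given by the orthogeodesic foliation of Calderon--Farre \cite{CF}, when that flat surface is thick. We know of no earlier rate for the Teichm\"uller distance.

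We leave two points open. We do not find the best power of the logarithm in Theorem \ref{thm:ae}. Also, for a given lamination that is neither arational nor a multi-curve, we do not decide whether another ray improves on Theorem \ref{thm:main}.

The proofs are outlined in \S3. Theorem \ref{thm:main} is proved in \S4, apart from a local statement deferred to Appendix A. The arational case is treated in \S5, multi-curves in \S6, and Theorem \ref{thm:norate} in \S7.

\section{Preliminaries}

\textit{Notation.} Unless we say otherwise, $C$ and the constants in $O(\cdot)$ depend only on $g$, and $C$ may change from line to line.

\medskip
\textbf{The Teichm\"uller metric.}
We use $\dT=\frac12\inf\log K$, where $K$ is the dilatation of a quasiconformal map respecting the markings. Let $Y^\mu$ be the deformation of $Y$ by a Beltrami differential $\mu$ with $\|\mu\|_\infty\leq\frac12$. The Reich--Strebel inequalities \cite{RS} give
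\begin{equation}\label{eq:RS}
\dT(Y,Y^\mu)=\sup_{\int|\phi|=1}\Big|\int_Y\mu\phi\Big|+O(\|\mu\|_\infty^2),
\end{equation}
with an absolute constant. By Sto\"ilow factorization, a proper quasiregular map of degree one is a quasiconformal homeomorphism. So we never need to check injectivity directly.

\medskip
\textbf{Quadratic differentials.}
In a flat coordinate $w=x+iy$ we have $q=dw^2$, and the vertical foliation is $|dx|$. Each $\lambda\in\ML$ is the vertical foliation of a unique differential on $Y$, which depends continuously on $(Y,\lambda)$ \cite{HM}. Its area is the extremal length $\Ext_Y(\lambda)$. A $K$-quasiconformal map changes extremal lengths by a factor of at most $K$, and $i(\lambda,\nu)^2\leq\Ext_Y(\lambda)\Ext_Y(\nu)$. For a multi-curve $\lambda=\sum c_j\gamma_j$, we have $\Ext_Y(\lambda)\geq\text{length}(\lambda)^2/\text{area}$ in any conformal metric. We also have $\Ext_Y(\lambda)\leq\sum c_j^2/\mathrm{mod}(A_j)$ for disjoint annuli $A_j$ with cores $\gamma_j$. See \cite{Ke,St}.

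To see that $R(q_t)\to\infty$, suppose otherwise. Then a sequence of segments realizing $R(q_t)$ converges, in the metric of $q$, to a vertical path with endpoints on $\Gamma(q)$. Such a path lies in $\Gamma(q)$. But a small neighborhood of $\Gamma(q)$ contains no segment that leaves $\Gamma(q)$ and returns to it.

\medskip
\textbf{Complementary regions and half-plane surfaces.}
Let $\Sigma$ be the metric completion of a component of $X\setminus\lambda$. Its boundary consists of closed geodesics and of bi-infinite geodesics, and the latter are asymptotic in pairs along \textit{spikes}. The total area and the number of spikes are $O(1)$. The \textit{infinitely grafted surface} $\Sigma^\infty$ is obtained by attaching a flat half-plane to each bi-infinite boundary geodesic, and a flat half-cylinder to each closed one. We call these its \textit{pieces}.

A \textit{half-plane surface} is obtained by attaching such pieces to the boundary components of a finite connected metric ribbon graph. The vertices have valence at least $3$, and some edges may be infinite rays. It is a flat surface in which the graph is vertical.

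\medskip
\textbf{Thurston metric.}
We use these standard facts \cite{KT,KP,Du2}. The collapsing map $\kappa:gr_\lambda X\to X$ is $1$-Lipschitz for the Thurston metric. It is a local isometry over $X\setminus\lambda$, and an isometry along each of the leaves that make up $E=\kappa^{-1}(\lambda)$. In a flow box, transverse measure defines a $1$-Lipschitz function $x$, constant on leaves and on complementary regions, and
\[
d(z,z')\leq d(\kappa z,\kappa z')+|x(z)-x(z')| .
\]
(These inequalities are clear for multi-curves, and pass to the limit.) The horocyclic foliation of the spikes extends across $\lambda$ \cite{Th}. Its transverse measure defines locally a Lipschitz function $y$ of $\kappa(z)$, which is arclength along leaves. We orient $(x,y)$ positively.

Since $\kappa(E)$ has zero area, $d\kappa$ has rank one almost everywhere on $E$, and so it kills the direction normal to the leaves. The inequalities above then show that $(dx,dy)$ is an orthonormal coframe almost everywhere on $E$. Put $\theta=dx+i\,dy$ on $E$. In a spike, let $\theta$ be the unit horocyclic covector plus $i\,dy$. Thus $\theta$ is defined up to sign, has type $(1,0)$, and $|\theta|$ is the Thurston metric. We define $\theta$ in the same way on the pieces and spikes of $\Sigma^\infty$.

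\section{An overview of the proofs}

As in \cite{Gu2}, we match each $\Sigma^\infty$ conformally with a half-plane surface, and use its graph to build $q$. The estimate takes three steps.

\medskip
\textit{Step 1. The local model.} The conformal map from $\Sigma^\infty$ to a suitable half-plane surface moves flat coordinates by an amount bounded in terms of $g$ alone (Proposition \ref{prop:local}). This is the technical heart of the paper.

\medskip
\textit{Step 2. Trimming the spikes.} Cutting off the spikes at distance $L$ costs a dilatation of only $1+O(e^{-L})$ (Lemma \ref{lem:trim}).

\medskip
\textit{Step 3. Interpolating.} After trimming, the grafted surface contains a large part of the local model. We spread the bounded displacement of Step 1 over a ring of width comparable to $R$, which costs $O(1/R)$.

\medskip
For an ideal triangle the displacement is $5/(18w)+O(|w|^{-3})$, and a residue computation gives Theorem \ref{thm:arat}. To rule out better rays, we use Forni's estimate on the Hodge norm. It forces such a ray into the Teichm\"uller disk of $q$, whereas $V_q$ can be far from tangent to that disk. Theorem \ref{thm:multi} uses plumbing and Strebel's extremal problem. Theorem \ref{thm:norate} comes from Baire's theorem: a locally uniform rate would force hyperbolic lengths to be lengths in a graph.

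\section{The general case}

\subsection{The local model}

The following is proved in Appendix A. A sum such as $D+v$ is taken in flat coordinates.

\begin{prop}\label{prop:local}
For each $\Sigma$ there are a half-plane surface $P$ with graph $G$, a conformal homeomorphism $f:\Sigma^\infty\to P$, and a map $D:\Sigma^\infty\to P$ that is isometric on the pieces and collapses $\Sigma$ onto a spine identified with $G$, with the following properties. Let $\Gamma$ be the union of the vertices and compact edges of $G$, and put $r=d(D(\cdot),\Gamma)$. There is $C_0=C_0(g)$ such that:
\begin{enumerate}
\item $\Sigma\cap\{r\geq C_0\}$ is a union of spikes. There $D$ collapses the horocyclic arcs, whose lengths are $O(e^{-r})$.
\item On $\{r\geq C_0\}$ we have $f=D+v$ with $v=O(1)$, and $df=\theta+O(1/r)$. In an end with an odd number of spikes, $v\to0$.
\item $f$ is homotopic to $D$ by a homotopy that is linear on $\{r\geq C_0\}$.
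\end{enumerate}
\end{prop}

\subsection{The flat surface}

Fix these data for each component of $X\setminus\lambda$. A spike has coordinates $(\xi,r)\in[0,1]\times[C_0,\infty)$ in which the metric is $c_0^2e^{-2r}d\xi^2+dr^2$, with $c_0=O(1)$. For $L\geq C_0$, its \textit{tail} is the closure of $\{\xi>L+1-r\}$. Removing the tails from $\Sigma$ leaves a compact \textit{core}, whose spikes taper to a point at $r=L+1$.

Let $N\subset gr_\lambda X$ be the union of $E$ and the tails. Collapse the horocyclic arcs in the tails. The coordinates $x+iy$ make the quotient $N^\flat$ a flat surface with vertical boundary, as in \cite[\S3.1]{Gu1}. Glue this boundary to itself by the maps $D$. The result is a closed flat surface, independent of $L$, and we call its differential $q=q(X,\lambda)$. It is marked by the collapse $D:gr_\lambda X\to Y(q)$.

We have collapsed each complementary region onto a spine and kept the transverse measure. So the vertical foliation is $\lambda$, the area is $\ell_X(\lambda)$, and $\Gamma(q)$ is the union of the graphs $\Gamma$. Replacing $\lambda$ by $t\lambda$ multiplies $x$ by $t$ and changes nothing else, so $q(X,t\lambda)=q_t$.

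From now on let $R=R(q)$ be large in terms of $g$, and put $L=R/10$ and $\varepsilon=e^{-L}$. By the definition of $R$, the open $R/2$-neighborhood of $\Gamma(q)$ is isometric to the disjoint union of the $R/2$-neighborhoods of $\Gamma$ in the surfaces $P$. Also, a closed geodesic shorter than $R$ must be vertical, and so it lies in a grafting cylinder.

\subsection{Trimming the spikes}

Let $Z_L$ be the Riemann surface obtained by gluing the cores back into $N^\flat$. Let $D_L:gr_\lambda X\to Z_L$ be the map that collapses the tails. Define $\Sigma_L^\infty$ from $\Sigma^\infty$ in the same way.

\begin{lem}\label{lem:trim}
There is a $(1+O(\varepsilon))$-quasiconformal map $K:gr_\lambda X\to Z_L$ that is the identity on the cores, and satisfies
\[
K=D_L+O(\varepsilon),\qquad dK=\theta+O(\varepsilon)\quad\text{almost everywhere on }N .
\]
There is a map $k:\Sigma^\infty\to\Sigma^\infty_L$ with the same properties.
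\end{lem}

\begin{proof}
On grafting cylinders and half-cylinders we use the identity. The rest of $N^\flat$ has bounded geometry, by the previous subsection. Cover it with bounded multiplicity by \textit{boxes} of two kinds. The first is a unit square with horizontal and vertical sides, which is either interior or has one vertical side on the boundary. The second is a pair of such squares, on the two sides of the vertical line through the tip of a slit. Choose a subordinate partition of unity $\chi_B$ with bounded Lipschitz constants.

Let $Q$ be one of the squares, with coordinates $0\leq x,y\leq1$, and let $\hat Q\subset N$ be its preimage. For a pair of squares, we assign the tail between them to the square on the side $\xi=1$. The tails cross $\hat Q$ in countably many strips. Let $a_i(y)$ be the horocyclic width of the $i$-th strip at height $y$. At most one strip meets the tapering part of a tail, and for it $a_i+|a_i'|=O(\varepsilon)$. For any other strip, $a_i$ is a multiple of $e^{\pm y}$, so $\max(a_i+|a_i'|)$ is at most a constant times the area of the strip. The tails have total area $O(\varepsilon)$. Hence
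\[
\sum_i\max(a_i+|a_i'|)=O(\varepsilon).
\]

For $z\in\hat Q$, let $\hat x(z)$ be $x(z)$ plus the length of the horocyclic arcs at height $y(z)$ to the left of $z$. The last estimate lets us differentiate this sum term by term. So $\hat x$ is Lipschitz, and $d\hat x=\re\theta+O(\varepsilon)\,dy$ almost everywhere. The function $m=\sum a_i$ satisfies $m,m'=O(\varepsilon)$. Thus
\[
K_Q=\frac{\hat x}{1+m(y)}+iy
\]
maps $\hat Q$ to $Q$, agrees with $D_L$ on the vertical sides, and satisfies both estimates of the lemma. This defines a map $K_B$ for each box.

Put $K=\sum_B(\chi_B\circ D_L)K_B$, a convex combination of nearby points on a horizontal segment. Then $K=D_L$ on $\partial N$, and
\[
dK=\sum_B(\chi_B\circ D_L)\,dK_B+\sum_B(K_B-D_L)\,d(\chi_B\circ D_L)=\theta+O(\varepsilon).
\]
Extended by the identity on the cores, $K$ is proper, quasiregular and of degree one. The same proof gives $k$.
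\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}

Away from the cores, $Z_L$ is identified with $Y(q)$. Over the $R/2$-neighborhood of $\Gamma(q)$, it is identified with a part of the union of the surfaces $\Sigma_L^\infty$. There we have the $(1+O(\varepsilon))$-quasiconformal maps $f_L=f\circ k^{-1}$.

On the ring $R/5\leq r\leq 2R/5$, write $f_L=w+v_L$ in flat coordinates. Proposition \ref{prop:local} and Lemma \ref{lem:trim} give
\[
v_L=O(1),\qquad \partial v_L=O(1/R),\qquad\bar\partial v_L=O(\varepsilon).
\]
Let $\chi$ be a fixed smooth function of $r/R$ that equals $1$ for $r\leq R/4$ and $0$ for $r\geq R/3$. Define $F:Z_L\to Y(q)$ to be $f_L$ where $r\leq R/4$, to be $w+\chi v_L$ on the ring, and to be the identity elsewhere. The first of these has its image in the $R/2$-neighborhood of $\Gamma$, because $f_L$ is a homeomorphism that moves the boundary of $\{r\leq R/4\}$ by $O(1)$. On the ring the Beltrami coefficient is
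\begin{equation}\label{eq:muF}
\mu_F=\frac{v_L\,\bar\partial\chi+\chi\,\bar\partial v_L}{1+v_L\,\partial\chi+\chi\,\partial v_L}=O(1/R).
\end{equation}
By Proposition \ref{prop:local}(3), $F\circ K$ is homotopic to $D$. So it is a $(1+O(1/R))$-quasiconformal homeomorphism from $gr_\lambda X$ to $Y(q)$ that respects the markings. \qed

\section{The arational case}

\subsection{The ideal triangle}

Let $\Sigma$ be an ideal triangle. Then $G$ is a tripod, and $P$ is the $z$-plane with flat coordinate $z^{3/2}$. There is only one way to match the three sides with the tripod compatibly with the spikes, namely the symmetric one. So for arational $\lambda$, the horizontal foliation of $q(X,\lambda)$ is the horocyclic foliation.

Measure the flat coordinate $w=D$ from the vertex of $P$, and let $W=w+v$ be the flat coordinate of $f$.

\begin{lem}\label{lem:airy}
We have $v=\dfrac{5}{18w}+O(|w|^{-3})$ and $df=(1+O(|w|^{-2}))\,\theta$.
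\end{lem}

\begin{proof}
Let $\zeta$ be the developing map of the projective structure on $\Sigma^\infty$. On each half-plane, a M\"obius image of $\zeta$ equals $e^{-iw}$. By \eqref{eq:omega} in the Appendix, the flat coordinate of a half-plane continues, on the disk of radius $|w|/2$ about any distant point, to a holomorphic function $\omega$ exponentially close to $w$. The Schwarzian derivative satisfies $\{\zeta,\omega\}=\frac12$, so
\begin{equation}\label{eq:schw}
\{\zeta,W\}=\tfrac12(d\omega/dW)^2+\{\omega,W\}.
\end{equation}
Since $\omega-W$ is bounded, Cauchy's estimates give $d\omega/dW=1+O(|W|^{-1})$ and $\{\omega,W\}=O(|W|^{-3})$. With $W=z^{3/2}$ we have $\{W,z\}=-5/(8z^2)$, and hence
\[
\{\zeta,z\}=\tfrac94z\,\{\zeta,W\}-\frac{5}{8z^2}=\tfrac98z+O(|z|^{-1/2}).
\]
The left side is entire, so it equals $\frac98z$. Therefore $\{\zeta,W\}=\frac12+5/(18W^2)$.

Now \eqref{eq:schw} gives $d\omega/dW=1+O(|W|^{-2})$. This improves the bound on $\{\omega,W\}$ to $O(|W|^{-4})$, and a second use of \eqref{eq:schw} gives
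\[
\frac{d\omega}{dW}=1+\frac{5}{18W^2}+O(|W|^{-4}).
\]
Integrate from infinity, where $v\to0$.
\end{proof}

\textit{Remark.} The proof identifies $\zeta$ with a ratio of Airy functions. The link between infinite grafting and polynomial Schwarzians is known; see \cite{Si,GM}.

\subsection{Proof of Theorem \ref{thm:arat}}

We return to \S\ref{sec:proofmain}. Now $r=|w|$, and on the ring Lemma \ref{lem:airy} gives $v_L=5/(18w)+O(R^{-3})$ and $\partial v_L=O(R^{-2})$. So $F$ moves points of the ring by $O(R^{-1})$, and $\partial F=1+O(R^{-2})$ there. By \eqref{eq:muF}, the Beltrami coefficient of $(F\circ K)^{-1}$ is
\begin{equation}\label{eq:mu}
\mu=\mu_0+O(R^{-4}),\qquad \mu_0=-\frac{5}{18w}\,\bar\partial\chi=O(R^{-2}).
\end{equation}
For holomorphic $\phi$, Stokes' theorem on the rings gives
\[
\int\mu_0\phi=\frac{5}{18}\sum_p\frac1{2i}\oint_{|w_p|=R/4}\frac{\phi}{w_p\,dw_p}=V_q(\phi).
\]
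So $\|V_q\|=O(R^{-2})$, and the formula for the distance follows from \eqref{eq:RS}. Finally, $\Res_p(dw_p/w_p)=\frac32$ at each of the $4g-4$ zeros. Hence
\begin{equation}\label{eq:Vq}
V_q(q)=5\pi(g-1)/3,
\end{equation}
which gives the lower bound on $\|V_q\|$. \qed

\subsection{Typical laminations}

Let $\mathcal Q$ be the moduli space of unit-area quadratic differentials with simple zeros. Let $\bar q$ denote $q$ rescaled to unit area. Call $\lambda$ \textit{typical} if, for some $q$ with vertical foliation $\lambda$, the ray $\bar q_t$ accumulates at every point of $\mathcal Q$ as $t\to\infty$. Such a ray has no vertical saddle connection, so $\lambda$ is arational.

\begin{lem}\label{lem:typ}
The typical laminations form a residual set of full measure. If $\lambda$ is typical, then every ray with vertical foliation $\lambda$ accumulates at every point of $\mathcal Q$. Moreover, a Teichm\"uller ray $\Ray$ with $\dT(X_t,\Ray)\to0$ has a multiple of $\lambda$ as its vertical foliation.
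\end{lem}

\begin{proof}
The Teichm\"uller flow on $\mathcal Q$ is ergodic for the Masur--Veech measure \cite{Ma2,Ve}, which is locally built from the product of two Thurston measures. So almost every $\lambda$ is typical. A typical $\lambda$ has a recurrent ray and is therefore uniquely ergodic \cite{Ma3}. All rays with such a vertical foliation are asymptotic \cite{Ma1}. By continuity of the Hubbard--Masur differential, they have the same accumulation points. We may thus test typicality on rays from one basepoint, which shows that it is a $G_\delta$ condition.

Let $\nu$ be the vertical foliation of $\Ray$. Its extremal length is bounded along $\Ray$, while $\Ext_{Y_t}(\lambda)\to0$. Since $\dT(Y_t,\Ray)\to0$, we get $i(\lambda,\nu)=0$. So $\nu$ is a multiple of $\lambda$.
\end{proof}

\begin{lem}\label{lem:unb}
The continuous function $\|V_q\|$ is unbounded on $\mathcal Q$.
\end{lem}

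\begin{proof}
Fix $Y$, and let $Q(Y)\cong\mathbb C^{3g-3}$ be its space of quadratic differentials. The map $q\mapsto V_q\in Q(Y)^*$ is holomorphic off the hypersurface of differentials with a multiple zero. It is homogeneous of degree $-1$, and nonzero by \eqref{eq:Vq}. If it were bounded on the unit sphere, it would extend holomorphically to $Q(Y)\setminus\{0\}$ by Riemann's theorem, and then over $0$ by Hartogs' theorem. This contradicts the homogeneity.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ae}}

Put $q=q(X,\lambda)$ and $\ell=\ell_X(\lambda)$. In this subsection, constants may depend on $X$ and $\lambda$.

\medskip
\textit{Part (1).} The set $\{R<\delta\}$ has measure $O(\delta^2)$ in $\mathcal Q$ \cite{MS}. Apply the Borel--Cantelli lemma at integer values of $\frac12\log t$, and then Fubini's theorem. For almost every $\lambda$, we obtain some $q'$ with vertical foliation $\lambda$ such that, for each $\epsilon>0$,
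\begin{equation}\label{eq:BC}
R(q'_t)^2\geq t/(\log t)^{1+\epsilon}\quad\text{for large }t .
\end{equation}

We claim that $R(q_t)\asymp R(q'_t)$ for $t\geq1$. The differentials with vertical foliation $\lambda$ form a connected set, and all have simple zeros. So we may assume that $q$ and $q'$ are close. Then they are triangulated by corresponding saddle connections with equal horizontal components. The piecewise affine map between them has derivatives of the form $\left(\begin{smallmatrix}1&0\\a&b\end{smallmatrix}\right)$. Stretching by $t$ replaces $a$ by $a/t$, so the map stays uniformly bi-Lipschitz. This proves the claim.

Since $q_t$ has area $t\ell$, both bounds now follow from \eqref{eq:BC} and Theorem \ref{thm:arat}.

\medskip
\textit{Part (2).} Let $\lambda$ be typical, and suppose that $\dT(X_t,\Ray)\leq M/t$ for all large $t$. By Lemma \ref{lem:typ}, the vertical foliation of $\Ray$ is a multiple of $\lambda$. Fix any $q^*\in\mathcal Q$, and choose $t_n\to\infty$ with $\bar q_{t_n}\to q^*$. Implied constants may now also depend on $q^*$ and $\Ray$. Choose $Y_n'\in\Ray$ within $M/t_n$ of $X_{t_n}$. By Theorem \ref{thm:arat}, $\dT(Y_{t_n},Y'_n)=O(1/t_n)$. Let $q^{(n)}$ be the differential on $Y_n'$ with vertical foliation $t_n\lambda$.

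We first show that $Y'_n$ lies in the Teichm\"uller disk of $q$. Let $H$ be the anti-invariant real cohomology of the orientation double cover. The differentials whose vertical foliation is a multiple of $\lambda$ form a contractible set, so over this set we may regard $H$ as a fixed space. Then
\[
[\sqrt{q_t}]=t\mathbf x+i\mathbf y,\qquad \big[\sqrt{q^{(n)}}\big]=t_n\mathbf x+ic_n\mathbf y',
\]
where $c_n>0$ and $\mathbf y'$ depends only on $\Ray$. Write $\mathbf y'=a\mathbf x+b\mathbf y+\mathbf u$, with $\mathbf u$ symplectically orthogonal to $\mathbf x$ and $\mathbf y$. This splitting is orthogonal for the Hodge norm $\|\cdot\|_t$ at $q_t$, and $\|\mathbf y\|_t\asymp\sqrt t$.

A holomorphic one-form is determined by its real periods. Hence the underlying Riemann surface and the real periods together form a smooth coordinate system on quadratic differentials near $q^*$. It follows that, after both are divided by the area $t_n\ell$, the differentials $q_{t_n}$ and $q^{(n)}$ lie in one period chart and are $O(1/t_n)$ apart. That is,
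\[
\|c_n\mathbf y'-\mathbf y\|_{t_n}=O(t_n^{-1/2}).
\]
So $c_nb\to1$, and $\|\mathbf u\|_{t_n}=O(t_n^{-1/2})$.

Suppose $\mathbf u\neq0$, and put $s=\frac12\log t$. Forni's estimate \cite[\S2]{Fo} states that $|\frac{d}{ds}\log\|\mathbf u\|_t|\leq\Lambda(\bar q_t)$, for a continuous function $\Lambda<1$ on $\mathcal Q$. The ray spends infinite time in a compact set, so $t^{1/2}\|\mathbf u\|_t\to\infty$. This is a contradiction, and so $\mathbf u=0$. Thus $q^{(n)}$ is the image of $q_{t_n}$ under a real linear map $I+O(1/t_n)$. In other words, $Y'_n$ is the deformation of $Y_{t_n}$ by $a_n|q_{t_n}|/q_{t_n}$, for a complex number $a_n=O(1/t_n)$.

Let $U_n$ be the unit tangent vector $\phi\mapsto\int\phi\,|q_{t_n}|/q_{t_n}$. The surfaces $Y_{t_n}$ converge in moduli space, and the Teichm\"uller metric is a continuous Finsler metric. So \eqref{eq:mu} and $\dT(X_{t_n},Y_n')\leq M/t_n$ give
\[
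\|V_{q_{t_n}}-a_nU_n\|\leq(M+o(1))/t_n .
\]
Evaluating on $\bar q_{t_n}$ and using \eqref{eq:Vq}, we get $t_n\ell\,|a_n|\leq M\ell+5\pi(g-1)/3+o(1)$. Therefore
\[
\|V_{q^*}\|=\lim_n\, t_n\ell\,\|V_{q_{t_n}}\|\leq 2M\ell+5\pi(g-1)/3 .
\]
This bound does not depend on $q^*$, which contradicts Lemma \ref{lem:unb}. \qed

\section{The multi-curve case}

In this section we prove Theorem \ref{thm:multi}. Constants may depend on $X$ and $\lambda$.

\subsection{The ray $Y_t$}

The upper bound in part (1) is Theorem \ref{thm:main}. For the lower bound, enlarge the grafting cylinders by fixed disjoint hyperbolic collars. This gives disjoint annuli in $X_t$ of moduli $(tc_j+h_j)/\ell_X(\gamma_j)$, for some $h_j>0$. So for $t\geq1$ and some $c>0$,
\[
\Ext_{X_t}(t\lambda)\leq\sum_j\frac{t^2c_j^2\,\ell_X(\gamma_j)}{tc_j+h_j}\leq t\ell_X(\lambda)-c .
\]
Since $\Ext_{Y_t}(t\lambda)=t\ell_X(\lambda)$, we get $\dT(X_t,Y_t)\geq c/(2t\ell_X(\lambda))$.

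\subsection{Choosing the circumferences}

Let $X^\infty$ be the union of the surfaces $\Sigma^\infty$. Its half-cylinders are punctured disks with coordinates $z_j^\pm$. We can normalize these so that $X_t$ is the plumbing $z_j^+z_j^-=\varepsilon_j$, where $\varepsilon_j=e^{-2\pi tm_j}$.

Consider systems of disjoint punctured disks in $X^\infty$, one at each puncture. Let $\zeta_j^\pm=\beta_j^\pm z_j^\pm+\cdots$ map them conformally onto the punctured unit disk, and put $M_j=-\frac1{2\pi}\log|\beta_j^+\beta_j^-|$. By Koebe's theorem the numbers $|\beta_j^\pm|$ are bounded below.

We use Strebel's theorem \cite[Theorem 23.5]{St}. Given positive weights at some of the punctures of a connected hyperbolic surface of finite type, a unique system of disks at those punctures maximizes the weighted sum of the numbers $-\log|\beta|$. These disks have full measure. They are the half-cylinders of a quadratic differential, and their circumferences are the square roots of the weights.

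\begin{lem}
There are positive weights $b_j$, used at both punctures of $\gamma_j$, whose extremal system satisfies $M_j=\tau m_j$ for all $j$ and some $\tau\in\mathbb R$.
\end{lem}

\begin{proof}
For $b\geq0$ let $\Phi(b)=\sup b\cdot M$, taken over all systems. Shrinking some of the disks slightly makes room for the others, so disks of weight zero can be ignored in this supremum. The function $\Phi$ is finite and lower semicontinuous. Let $b$ minimize it on the simplex $\{b\geq0,\ b\cdot m=1\}$.

Take $e$ in the open simplex, and let $M^\delta$ come from the extremal system for $b^\delta=(1-\delta)b+\delta e$. Then
\[
\Phi(b)\leq b^\delta\cdot M^\delta\leq(1-\delta)\Phi(b)+\delta\,e\cdot M^\delta ,
\]
so $e\cdot M^\delta\geq\Phi(b)$. Hence all the $|\beta_j^\pm|$ stay bounded as $\delta\to0$. By normal families, a subsequence converges to a system with a disk at every puncture. Its vector $M$ satisfies $b\cdot M=\Phi(b)\leq e\cdot M$.

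Suppose that some $b_j$ vanishes. Since $X$ is connected, some component of $X^\infty$ has punctures of both zero and positive weight. There the disks of positive weight already have full measure, which is a contradiction. So $b>0$, and by uniqueness $M$ does not depend on $e$. Thus the linear function $e\mapsto e\cdot M$ has an interior minimum on the simplex, and $M$ is a multiple of $m$.
\end{proof}

\subsection{Completing the proof}

Take this extremal system, and let $Y'_t$ be the plumbing $\zeta_j^+\zeta_j^-=\beta_j^+\beta_j^-\varepsilon_j$. It is a flat surface made of cylinders of circumference $\sqrt{b_j}$ and modulus $(t+\tau)m_j$, with twists independent of $t$. So the surfaces $Y'_t$ lie on a Teichm\"uller ray $\Ray$.

Drop the index $j$, and write $\zeta^\pm=\beta^\pm z^\pm e^{\varphi^\pm(z^\pm)}$ for $|z^\pm|\leq\delta$, with $\varphi^\pm(0)=0$. Map the neck $\{|z^\pm|\leq\delta\}$ of $X_t$ holomorphically into $Y_t'$ by
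\[
\zeta^\pm=\beta^\pm z^\pm\exp\big(\varphi^\pm(z^\pm)-\varphi^\mp(z^\mp)\big).
\]
The two formulas are consistent with the plumbing relations. Where $\delta/2\leq|z^\pm|\leq\delta$, we have $z^\mp=O(\varepsilon)$, so the map is $O(\varepsilon)$-close in $C^1$ to the identity of $X^\infty$. Interpolating to the identity there gives a $(1+O(\max_j\varepsilon_j))$-quasiconformal map $X_t\to Y_t'$. We mark $\Ray$ by these maps, which vary continuously with $t$. This proves part (2). \qed

\section{Proof of Theorem \ref{thm:norate}}

We use the following criterion \cite[Corollary 1.2]{Am}. Suppose that two asymptotic Teichm\"uller rays have vertical foliations supported on the same multi-curve. Then the moduli of their cylinders are proportional, and the rays converge to the same marked noded surface.

For an integer $n\geq1$, let $F_n$ be the set of nonzero $\lambda$ for which some ray $\Ray$, with vertical foliation $\lambda$ and with basepoint at distance at most $n$ from $X$, satisfies
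\[
\dT(gr_{t\lambda}X,\Ray)\leq\sqrt{\epsilon(t)}\qquad\text{for all }t\geq n .
\]
Grafting and the Hubbard--Masur differential are continuous. So if $\lambda_k\in F_n$ converge to $\lambda\neq0$, then a subsequence of their rays converges to such a ray for $\lambda$. In particular $F_n$ is closed. By Lemma \ref{lem:typ}, the conclusion of the theorem holds for every typical $\lambda$ outside $\bigcup F_n$. It remains to show that $F_n$ has empty interior.

Suppose not. Then its interior contains a weighted simple closed curve $c\gamma$. Let $G$ be the graph $\Gamma(q(X,c\gamma))$, and let $\ell_G$ denote the lengths of closed geodesics in it.

\medskip
\textit{Claim. Every simple closed geodesic $\alpha$ disjoint from $\gamma$ satisfies $\ell_G(\alpha)=\ell_X(\alpha)$.}

\medskip
For large $k$, the lamination $\lambda_k=c\gamma+\alpha/k$ lies in $F_n$. Let $\eta_k$ be the horizontal foliation of its ray. That ray has cylinders of widths $c$ and $1/k$, and circumferences $i(\eta_k,\gamma)$ and $i(\eta_k,\alpha)$. It is asymptotic to the ray of $q(X,\lambda_k)$, which has the same widths, and circumferences $\ell_X(\gamma)$ and $\ell_X(\alpha)$. By the criterion,
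\[
i(\eta_k,\alpha)/i(\eta_k,\gamma)=\ell_X(\alpha)/\ell_X(\gamma).
\]

Pass to a limit ray. It has vertical foliation $c\gamma$ and is asymptotic to the ray of $q(X,c\gamma)$. Its horizontal foliation $\eta$, scaled so that $i(\eta,\gamma)=\ell_X(\gamma)$, satisfies $i(\eta,\alpha)=\ell_X(\alpha)$. The two rays have the same noded limit and the same circumference. By the uniqueness in Strebel's theorem, their critical graphs agree as marked metric graphs. The length of $\alpha$ in that graph is $i(\eta,\alpha)$, which proves the claim.

\medskip
Choose a one-holed torus in the complement of $\gamma$, with standard generators $a,b$. The classes $a$, $b$, $ab$ and $ab^{-1}$ are simple. The axes of $a$ and $b$ cross in $\mathbb H^2$, so both $\ell_X(ab)$ and $\ell_X(ab^{-1})$ are less than $\ell_X(a)+\ell_X(b)$. But for two hyperbolic isometries of a tree,
\[
\max\{\ell_G(ab),\ell_G(ab^{-1})\}\geq\ell_G(a)+\ell_G(b).
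\]
This contradicts the claim. \qed

\appendix
\section{Proof of Proposition \ref{prop:local}}

Half-plane differentials were constructed by Gupta \cite{Gu3}. Gupta--Wolf \cite{GW} found ones at a bounded distance from a given model near the poles. We need the bound to be uniform in $\Sigma$, so we give a full proof. The quadrupling below is taken from \cite{Gu3}, and the energy comparison is modeled on that of Dumas \cite{Du1}.

\subsection{Background}

Let $G_0$ be the set of points of $\Sigma$ with more than one shortest path to $\partial\Sigma$. This is a spine with at least one vertex, and with $O(1)$ vertices and edges \cite{CF}. Collapsing the shortest paths gives a map $D_0:\Sigma^\infty\to P_0$ onto a half-plane surface with graph $G_0$. It is isometric on the pieces. On $P_0$, let $\rho$ be the distance to the vertices and $x$ the distance to $G_0$. The \textit{foot} of a point is its horizontal projection to $G_0$. We normalize flat coordinates by $|\re w|=x$.

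Consider the part of $\Sigma$ over an edge. Develop it into the upper half $\zeta$-plane so that one side is the segment from $ie^{y_0}$ to $ie^{y_1}$, and the other side lies on the geodesic with endpoints $0\leq a<b\leq\infty$. The bisector of the two geodesics meets every circle $|\zeta|=e^y$ with $y_0<y<y_1$. Reflecting in it shows that $a\leq2e^{y_0}$ and $b\geq e^{y_1}/2$. The flat coordinates of the two adjacent pieces are
\[
w_-=i\log\frac{\zeta}{i},\qquad w_+=i\log\frac{\zeta-a}{i(1-\zeta/b)} .
\]
For $y=\im w_-$ far from $y_0$ and $y_1$, both continue holomorphically across the edge, and
\begin{equation}\label{eq:wpm}
w_+-w_-=O(e^{y_0-y}+e^{y-y_1}).
\end{equation}

Where $\rho$ is large, replace $D_0$ near each edge by $w_-+\chi(\re w_-)(w_+-w_-)$. Here $\chi$ is smooth and rises from $0$ to $1$ on $[-1,1]$. This changes $D_0$ by $O(e^{-\rho})$, and only where $x\leq2$. The new map is a diffeomorphism, and we use it to regard $\Omega=\{\rho\geq\rho_1\}\subset P_0$ as a subset of $\Sigma^\infty$. The large constant $\rho_1=\rho_1(g)$ is fixed below.

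Call a point \textit{exceptional} if it lies in a half-cylinder of circumference less than $\rho$. All closed geodesics of $P_0$ are vertical, so about any other point the disk of radius $\rho/2$ is embedded. That disk meets at most one edge. By \eqref{eq:wpm}, the flat coordinate of the piece containing its center continues to a coordinate $\omega$ on it, holomorphic on $\Sigma^\infty$, with
\begin{equation}\label{eq:omega}
\omega=w+O(e^{-\rho/3})\quad\text{in }C^2 .
\end{equation}

\subsection{The differential}

\begin{lem}\label{lem:psi}
There is a holomorphic quadratic differential $\psi$ that makes $\Sigma^\infty$ a half-plane surface $P$, with the following property. Let $u$ be the distance in $P$ to its graph. On $\Omega$ there are local flat coordinates $w'$ of $P$, with $|\re w'|=u$, such that $v=w'-w$ satisfies
\begin{equation}\label{eq:dv}
|dv|=O(1/\rho),\qquad\int_\Omega|dv|^2=O(1),\qquad|\bar\partial v|+|\Delta v|=O(e^{-\rho/3}).
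\end{equation}
In a half-cylinder of circumference $l$, for $x\geq\max(l,\rho_1)$,
\begin{equation}\label{eq:cyl}
|dv|\leq C(l^{-1}+l^{-2})e^{-2\pi x/l}.
\end{equation}
The function $v$ is defined up to sign and up to adding an imaginary constant.
\end{lem}

\begin{proof}
Truncate the spikes of $\Sigma$ along horocyclic arcs at depth $T$. Attach a flat rectangle or cylinder of width $T$ to each remaining geodesic side. These compact surfaces exhaust $\Sigma^\infty$. Double along the horizontal sides, if there are any, and then along the remaining boundary.

The resulting closed surface consists of flat cylinders of width $2T$, with total area $A$, and a hyperbolic part of area $O(1)$. The horocyclic sides are concave, so the metric is nonpositively curved. Hence the cores $\gamma_j$ of the cylinders are shortest in their homotopy classes, and these classes are distinct. Let $\psi_T$ be the differential with vertical foliation $\sum2T\gamma_j$, and let $l_j$ be its circumferences. Then
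\[
\|\psi_T\|=\sum_j2Tl_j\geq A^2/(A+O(1))\geq A-O(1).
\]

On the flat cylinders write $\psi_T=h^2dw^2$. Each vertical circle of the $j$-th cylinder has $\int|\re h|\,dy\geq l_j$, so $\int_{\rm flat}|\re h|\geq\|\psi_T\|$. Therefore
\begin{equation}\label{eq:energy}
\begin{split}
\int_{\rm flat}\min_\pm|h\pm1|^2+\int_{\rm hyp}|\psi_T|
&=\|\psi_T\|+A-2\int_{\rm flat}|\re h|\\
&\leq A-\|\psi_T\|\leq C .
\end{split}
\end{equation}
A subsequence of the $\psi_T$ thus converges locally uniformly on $\Sigma^\infty$. By Fatou's lemma, the limit $\psi$ satisfies the same bound.

On the disk in \eqref{eq:omega}, this bound and the Cauchy--Schwarz inequality give $\int|\psi-d\omega^2|=O(\rho)$. By the mean value property, $\psi/d\omega^2=1+O(1/\rho)$ at the center.

In a half-cylinder of circumference $l$, use disks of radius $l/2$ instead. They show that $|h^2-1|\leq C(l^{-1}+l^{-2})$ for $x\geq l/2$, and that $h^2\to1$. The Schwarz lemma then gives $|h^2-1|\leq C(l^{-1}+l^{-2})e^{-2\pi x/l}$. At exceptional points $x\geq\rho/2\geq l/2$, and this is again $O(1/\rho)$.

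Fix $\rho_1$ so that $\sqrt\psi$ is within $1/100$ of $\pm dw$ on $\Omega$. Then the $\psi$-metric is complete. By the argument principle, $\psi$ has as many zeros as the differential of $P_0$, counted with multiplicity. In particular it has a zero.

Let $u_T$ be the $\psi_T$-distance to the critical graph of $\psi_T$. It vanishes at the zeros of $\psi_T$, so by Hurwitz's theorem the functions $u_T$ are locally bounded. A subsequence converges to a function $u\geq0$ that vanishes at the zeros of $\psi$. Away from them, $u$ is locally of the form $|\re w'|$ for a flat coordinate $w'$. On $\{u>0\}$, the gradient of $u$ is a horizontal unit field whose flow is defined for all positive time. So each component of $\{u>0\}$ is a half-plane or a half-cylinder. The set $\{u=0\}$ is a vertical graph onto which the surface retracts. It is connected and its vertices are the zeros, so it is finite. Thus $P$ is a half-plane surface.

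Choose the sign of $w'$ so that $dw'$ is close to $dw$. This determines $\re w'$. The estimates \eqref{eq:dv} and \eqref{eq:cyl} follow from the pointwise bounds above, together with \eqref{eq:omega} and \eqref{eq:energy}.
\end{proof}

\subsection{The imaginary part}

Fix $p\in G_0$. For $z\in P_0$, let $|z|_p$ be the larger of $x(z)$ and the distance in $G_0$ from $p$ to the foot of $z$. Call a number \textit{critical} if it is the distance in $G_0$ from $p$ to a vertex, or a local maximum of the distance from $p$. There are $O(1)$ critical numbers. A \textit{gap} is an interval $(s,s')$ that contains none of them, with $\rho_1\leq s<s'\leq\infty$.

For a gap, each component of $\{s<|z|_p<s'\}$ is an annulus. It is either part of a half-cylinder of circumference $O(s)$, in which case we put $n=0$, or it is made of $n\geq1$ notched rectangles or half-planes glued cyclically, with $n=O(1)$. The level curves of $|z|_p$ in it have length $O(|z|_p)$ and total turning $n\pi$. For $2s\leq|z|_p\leq s'/2$ we have $\rho(z)\geq|z|_p/2$.

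\begin{lem}\label{lem:im}
Along any horizontal ray from $G_0$, the oscillation of $\im v$ in $\Omega$ is $O(1)$. In each end, $v$ has a finite limit. If we normalize the limit to be real, then $w'$ and $w$ have the same monodromy around the end, and the limit is $0$ when $n$ is odd.
\end{lem}

\begin{proof}
Let the ray start at $p$, so that $|z|_p=x$ along it. By the first estimate in \eqref{eq:dv}, $v$ varies by $O(1)$ on a stretch where $x\leq\rho_1$, or where $x$ changes by a bounded factor. So it suffices to treat the part $Cs\leq x\leq s'/C$ of each gap. If $n=0$, all the assertions follow from \eqref{eq:cyl}.

Let $n\geq1$. We can place the origin within $O(s)$ of the inner boundary of the annulus so that the monodromy is $w\mapsto(-1)^nw+ib$. Here $b=O(s)$ is real, and $b=0$ for odd $n$. On the connected double cover, the equation
\[
w=s\tau^n+(b/\pi)\log\tau
\]
defines a conformal coordinate $\tau$ for $P_0$ on a round annulus $C<|\tau|<(s'/s)^{1/n}/C$. We have $|\tau|^n\asymp|z|_p/s$, and $\arg\tau$ varies by $O(1)$ along the ray.

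On this cover $\re v$ is single-valued. So $v-\beta\log\tau$ is single-valued for some real $\beta$. Applying the Cauchy--Schwarz inequality on circles, we get
\[
\int|d(\beta\log\tau)|^2\leq C\int|dv|^2=O(1).
\]
Hence $\beta=O(1)$, and $\beta=0$ if $s'=\infty$.

By \eqref{eq:dv}, $\partial v/\partial\bar\tau=O(|\tau|^{-3})$. Its Cauchy transform is therefore $O(1)$, has Dirichlet integral $O(1)$, and tends to $0$ at infinity. Subtracting it from $v-\beta\log\tau$ leaves a holomorphic function with Dirichlet integral $O(1)$. By its Laurent expansion, this function is within $O(1)$ of a constant away from the boundary circles, and it has a limit if $s'=\infty$. Thus $\im v=\beta\arg\tau+\text{const}+O(1)$, which proves the first two assertions.

For the last, take $s'=\infty$. Going once around the end changes $v$ to $(-1)^nv+ic$, with $c$ real. If the limit of $v$ is real, then $c=0$, and the limit vanishes for odd $n$.
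\end{proof}

\subsection{The real part}

\begin{lem}\label{lem:re}
Every point with $\rho=\rho_1$ is within $\psi$-distance $O(1)$ of a zero of $\psi$. Moreover, $\re v=O(1)$ on $\Omega$.
\end{lem}

\begin{proof}
Let $p$ be a vertex of $G_0$ nearest to the given point. By the pigeonhole principle there is a gap $(s,100s)$ with $s=O(1)$. Let $Q$ be the connected region $\{|z|_p\leq10s\}$, viewed in $\Sigma^\infty$. Its boundary curves lie in $\Omega$ and have length $O(1)$. The given point is joined to one of them by a path in $\Omega$ of length $O(1)$. So for the first assertion it suffices to show that each boundary curve $c$ is within $O(1)$ of a zero.

Suppose that $c$ is farther from the zeros than a large multiple of its length. Then it lies in an embedded flat disk of $P$, or in a half-cylinder of $P$. So it either bounds a disk without zeros, or is a core curve of a half-cylinder. In the first case the disk contains $Q$, since the other side of $c$ is unbounded. But $Q$ contains the vertex $p$, so the disk contains a zero by the argument principle. Hence $c$ is a core curve, and its turning is zero. Thus $n=0$, and $c$ is a circle in the half-cylinder attached to a closed boundary geodesic $\gamma$ of $\Sigma$, of length $l=O(1)$.

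The half-cylinder of $P$ containing $c$ belongs to the same end, and it also has circumference $l$. Put $M=\min_cu$; we must show that $M=O(1)$. Every other boundary curve of $Q$ either has $u\leq C$ or lies in a different half-cylinder. So the annulus $\{C<u<M\}$ of our half-cylinder misses $\partial Q$, and lies in $Q$. Its modulus is $(M-C)/l$.

Let $\delta(z)$ be the distance in $\Sigma$ from $\gamma$ to the point of $\Sigma$ nearest to $z$. Give $Q$ the Thurston metric divided by $\cosh\delta$. Projecting to $\gamma$ in the annular cover shows that every curve homotopic to $\gamma$ has length at least $l$. The area has three contributions:
\begin{itemize}
\item at most $\int_0^\infty l\,d\delta/\cosh\delta=\pi l/2$ from $\Sigma$;
\item $O(l)$ from the half-cylinder of $\gamma$;
\item $O(l^2)$ from the other pieces, since $1/\cosh\delta=O(l)$ on them by the collar lemma.
\end{itemize}
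So an annulus in $Q$ with core $\gamma$ has modulus $O(1/l)$, and $M=O(1)$. This proves the first assertion.

It follows that $|\re v|\leq u+x=O(1)$ on $\partial\Omega$. In the sense of distributions, $\Delta e^{-\rho/3}\geq(\frac19-\frac1{3\rho})e^{-\rho/3}$. So by \eqref{eq:dv}, the function $|\re v|+Ce^{-\rho/3}$ is subharmonic on $\Omega$ for a suitable $C$. It is bounded by Lemma \ref{lem:im}, and $P_0$ is parabolic. The maximum principle gives the second assertion.
\end{proof}

\subsection{Proof of the proposition}

Let $f:\Sigma^\infty\to P$ be the identity map. Normalize $v$ in each end as in Lemma \ref{lem:im}, and continue it inward along horizontal rays. By Lemmas \ref{lem:im} and \ref{lem:re}, $v=O(1)$ on $\Omega$.

Near an end, $w$ and $w'$ have the same monodromy, and the graphs are $\{\re w=0\}$ and $\{\re w'=0\}$. Matching points with equal coordinates therefore gives an isometry from a neighborhood of the end of $P_0$ to one in $P$, respecting the graphs. These isometries extend to isometries from the pieces of $P_0$ to the pieces of $P$. Composing with $D_0$ defines $D$ on the pieces of $\Sigma^\infty$.

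On each piece, $f=D+v$ where $x\geq C$. Apply this on the horizontal ray from a vertex of $G_0$. By Lemma \ref{lem:re}, that vertex is carried to within $O(1)$ of a vertex of $G$. Hence
\[
r\leq\rho+C\quad\text{on every piece.}
\]

Take $C_0$ large. A point on the boundary of a piece with $r\geq C_0$ then lies on an infinite edge of both $G$ and $G_0$, at distance at least $r-C$ from the vertices of $G_0$. The two gluings agree along this ray, because they agree near infinity. So we can extend $D$ over this part of the spike by collapsing horocyclic arcs, and \eqref{eq:wpm} gives (1). The identity $f=D+v$ continues from infinity to all of $\{r\geq C_0\}$, where $v$ changes by $O(e^{-r})$ when we undo the smoothing of $D_0$. Now (2) follows from \eqref{eq:dv} and Lemma \ref{lem:im}.

Finally, the rest of each piece is attached to $\{r\geq C_0\}$ as a disk or a collar. Straighten $f$ linearly over $\{r\geq C_0\}$, and then isotope it in the complement. We can arrange that it agrees with $D$ on the pieces, up to an arbitrarily small push off $G$. The preimage of $G$ is then a spine of $\Sigma$. Collapsing $\Sigma$ onto this spine extends $D$ over the rest of $\Sigma$, and gives (3). \qed

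\end{document}
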